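\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[The optimal Gaussian bound for the covering radius]{The optimal Gaussian bound for the maximal covering radius of a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The constant $\alpha(B_2^n,K)$ is the largest covering radius of a convex set $K$ with respect to a lattice containing $n$ linearly independent vectors of length at most one. Banaszczyk and Szarek, and then Szusterman, bounded it in terms of the Gaussian measure $p$ of $K$, and their bounds are sharp for $p\le\frac12$. We find the optimal dimension-free bound for every $p$. It equals $\max\{(2\Psi^{-1}(p))^{-1},\sqrt{\pi/8}\}$, where $\Psi(t)=\gamma_1([-t,t])$. Symmetric slabs are extremal up to $p=\Psi(\sqrt{2/\pi})=0.5750\ldots$, and the bound is constant from there on. We also show that, for each dimension and each $p$, some weighted cross-polytope is extremal. In particular, assuming central symmetry never improves the bound, which answers a question of Szusterman.
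\end{abstract}

\maketitle

\section{Introduction}

Let $B_q^n$ be the unit ball of $\ell_q^n$, and let $V\subset\R^n$ be a convex set with the origin in its interior. The vector balancing constant $\beta(B_2^n,V)$ is the infimum of those $r>0$ for which any $u_1,\ldots,u_n\in B_2^n$ have a signed sum $\pm u_1\pm\cdots\pm u_n$ in $rV$. Banaszczyk \cite{Ban98} showed that it is at most $5$ as soon as the standard Gaussian measure $\gamma_n(V)$ is at least $\frac12$. The Koml\'os conjecture, recently proved by Guo, Fang and Lu \cite{GFL}, states that it is also bounded for $V=B_\infty^n$.

This article concerns the lattice version of $\beta$. Write $\mathcal K^n$ for the family of closed convex subsets of $\R^n$ with non-empty interior, and $\mathcal C^n$ for its origin-symmetric members. For a full-rank lattice $L\subset\R^n$ and $K\in\mathcal K^n$, the covering radius is
$$\mu(L,K)=\inf\{t>0: L+tK=\R^n\}.$$
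Let $\lambda_n(L)$ be the least $t$ such that $L\cap tB_2^n$ spans $\R^n$. Following Banaszczyk and Szarek \cite{BS97}, set
$$\alpha(B_2^n,K)=\sup_L\frac{\mu(L,K)}{\lambda_n(L)}.$$
Throughout, $\phi$ and $\Phi$ are the standard normal density and distribution function, and $\Psi(t)=\gamma_1([-t,t])$. The case $p\ge\frac12$ of the next theorem is due to Banaszczyk and Szarek, and the case $p<\frac12$ is the main result of Szusterman \cite{Sz}.

\begin{thm}[\cite{BS97,Sz}]\label{thm:old}
If $K\in\mathcal K^n$ and $\gamma_n(K)=p$, then
$$\alpha(B_2^n,K)\le\frac1{2\Psi^{-1}(\min\{p,\frac12\})}.$$
\end{thm}

For $p\le\frac12$, symmetric slabs give equality. To discuss the remaining range, define as in \cite{Sz}
\begin{align*}
g_\alpha(n,p)&=\sup\{\alpha(B_2^n,K):K\in\mathcal C^n,\ \gamma_n(K)=p\},\\
g_\alpha^{ns}(n,p)&=\sup\{\alpha(B_2^n,K):K\in\mathcal K^n,\ \gamma_n(K)=p\}.
\end{align*}
For $p>\frac12$, the results of \cite{Sz} place $\sup_n g_\alpha(n,p)$ and $\sup_n g^{ns}_\alpha(n,p)$ between $\max\{(2\Psi^{-1}(p))^{-1},\frac12\}$ and $(2\Psi^{-1}(\frac12))^{-1}=0.7413\ldots$. The proof of Theorem \ref{thm:old} rests on Ehrhard symmetrization and a planar inequality. It is shown in \cite[\S5.1]{Sz} that this inequality fails for every $p>\frac12$, and the substitute bounds given there lose their advantage as $n\to\infty$. The first question in \cite[\S5.4]{Sz} asks whether $g_\alpha=g^{ns}_\alpha$ in this range.

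Our main result determines the best dimension-free bound for all $p$. Put
$$m=\sqrt{2/\pi},\qquad p_*=\Psi(m)=0.5750\ldots,$$
so that $m$ is the mean absolute value of a standard Gaussian variable.

\begin{thm}\label{thm:main}
Let $n\ge1$, and let $K\subset\R^n$ be a closed convex set with $\gamma_n(K)\in(0,1)$. Then $\alpha(B_2^n,K)\le f_*(\gamma_n(K))$, where
$$f_*(p)=\begin{cases}(2\Psi^{-1}(p))^{-1}& p\in(0,p_*],\\[1mm] \sqrt{\pi/8}=0.6266\ldots& p\in(p_*,1).\end{cases}$$
This is optimal for every $p$, even among symmetric sets. More precisely, $g_\alpha(n,p)=f_*(p)$ for all $n$ if $p\le p_*$, while for $p>p_*$,
\begin{equation}\label{eq:rate}
\frac12\left(m+\sqrt{\frac{1-m^2}{n(1-p)}}\right)^{-1}\le g_\alpha(n,p)<\sqrt{\frac\pi8}.
\end{equation}
\end{thm}

Thus Theorem \ref{thm:old} is strictly improved for each $p>\frac12$, and no further dimension-free improvement is possible. In terms of lattice points, and with the case of equality included, the result reads as follows.

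\begin{cor}\label{cor:cosets}
Let $0<h\le m$, and let $L\subset\R^n$ be a lattice with $\lambda_n(L)\le 2h$. A closed convex set $K$ with $\gamma_n(K)\ge\Psi(h)$ meets every coset of $L$. So does its interior, unless $K$ is a symmetric slab of width $2h$.
\end{cor}

The range of $h$ cannot be enlarged. If $h>m$, the interior of $nhB_1^n$ misses the coset $(h,\ldots,h)+2h\Z^n$, although its measure tends to $1$ by the law of large numbers.

Our second result concerns a fixed dimension. Let $\Delta_n=\{a\in[0,1]^n:\sum a_i=1\}$. For $a\in\Delta_n$ and $h>0$, set
$$V_a=\Big\{x\in\R^n:\sum_{i=1}^n a_i|x_i|\le1\Big\},\qquad P_n(h)=\max_{a\in\Delta_n}\gamma_n(hV_a).$$
We call the dilates of $V_a$ weighted cross-polytopes. They are slabs when $a$ is a vertex of $\Delta_n$. The function $P_n$ is an increasing bijection from $(0,\infty)$ onto $(0,1)$ (see \S\ref{section:reduction}).

\begin{thm}\label{thm:fixed}
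For every $n\ge1$ and every $p\in(0,1)$,
$$g_\alpha^{ns}(n,p)=g_\alpha(n,p)=\frac1{2P_n^{-1}(p)}.$$
Both suprema are attained by a weighted cross-polytope and the lattice $\Z^n$.
\end{thm}

This answers the question of \cite{Sz} in the affirmative.

Two recent papers treat neighbouring problems. Letwin, Reis and Rothvoss \cite{LRR} bound $\mu(L,K)$ by $\sqrt{2e/\pi}$ times the Gaussian mean of the gauge of $K$, for the wider class of lattices whose dual has no sublattice of determinant less than one. The number $\pi/8$ appears in work of Ercan \cite{Er} as the optimal Gaussian variance for integer rounding in the convex order. Those results compare expectations of convex functions, whereas Theorem \ref{thm:main} is a sharp statement about the measure of $K$.

The proofs use neither Theorem \ref{thm:old} nor Ehrhard's inequality. We first apply $n$ Steiner symmetrizations. It is classical that symmetrizing in $n$ orthogonal directions produces an unconditional set (see \cite{MY} for a recent application). The point here is that, in the Gram--Schmidt directions of short lattice vectors, the process also keeps track of a missed coset. This reduces Theorem \ref{thm:main} to a sharp estimate for the probability that a weighted sum of half-normal variables lies below its mean. The corresponding problem for squares of Gaussian variables was solved by Sz\'ekely and Bakirov \cite{SB}, and like them we study the critical points in the space of weights. We exclude the unwanted maxima by a correlation inequality on the line. Finally, as in \cite[\S2]{Sz}, the $S$-inequality of Lata\l a and Oleszkiewicz \cite{LO} carries the estimate from one value of the measure to all smaller ones.

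Theorem \ref{thm:fixed} is proved in \S\ref{section:reduction}. In \S\ref{section:main} we deduce Theorem \ref{thm:main} and Corollary \ref{cor:cosets} from the half-normal estimate, Proposition \ref{prop:half}, which is proved in \S\ref{section:half}. In \S\ref{section:remarks} we show that slabs stop being extremal exactly at $p_*$ and that the regular cross-polytope is extremal for $p$ near $1$, and we list what remains open.

\section{Proof of Theorem \ref{thm:fixed}}\label{section:reduction}

From now on $X_1,\ldots,X_n$ are the absolute values of independent standard Gaussian variables. For $h>0$ and $a\in[0,\infty)^n\setminus\{0\}$, let
$$F_h(a)=\PP\Big(\sum_{i=1}^n a_i(X_i-h)\le0\Big).$$
This function is invariant under scaling of $a$, and equals $\gamma_n(hV_a)$ on $\Delta_n$. It is strictly increasing in $h$, and it is jointly continuous in $(h,a)$ because $\sum a_iX_i$ has no atoms. By compactness of $\Delta_n$, the function $P_n$ is continuous and strictly increasing, with values in $(0,1)$. Every $a\in\Delta_n$ has a coordinate at least $1/n$, so $\Psi(h)\le P_n(h)\le\Psi(nh)$. Hence $P_n$ maps $(0,\infty)$ onto $(0,1)$.

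\begin{lem}\label{lem:steiner}
Let $L$ be a lattice with $\lambda_n(L)\le2h$, and let $K$ be a non-empty open convex set disjoint from a coset $z+L$. Then there is $a\in\Delta_n$ such that
$$\gamma_n(K)\le\gamma_n(hV_a),$$
with equality only if an orthogonal transformation maps $K$ onto the interior of $hV_a$.
\end{lem}

\begin{proof}
Take linearly independent $u_1,\ldots,u_n\in L$ of length at most $2h$. After an orthogonal transformation, we may assume that their Gram--Schmidt orthonormalization is the standard basis. Thus
$$u_k\in\ell_ke_k+\operatorname{Span}(e_1,\ldots,e_{k-1}),\qquad 0<\ell_k\le2h.$$

For an open convex set $C$, let $S_kC$ be its Steiner symmetral in the direction $e_k$:
$$S_kC=\Big\{y+\frac{t-t'}2e_k:\ y\in e_k^\perp,\ y+te_k\in C,\ y+t'e_k\in C\Big\}.$$
This set is open and convex. Each fibre of $C$ parallel to $e_k$ is replaced by the centred open interval of the same, possibly infinite, length. The Gaussian measure of a fibre strictly increases unless the fibre was already symmetric. Therefore $\gamma_n(S_kC)\ge\gamma_n(C)$. In case of equality, the open convex sets $C$ and $S_kC$ differ by a null set, so they coincide.

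Put $K_0=K$ and $K_k=S_kK_{k-1}$. The operation $S_k$ creates symmetry in the $k$-th coordinate and preserves symmetry in the others. So $K_n$ is unconditional, that is, invariant under all changes of sign of the coordinates. For $0\le k\le n$, let
$$E_k=\Big\{\Big(\frac{\ell_1}2,\ldots,\frac{\ell_k}2,y_{k+1},\ldots,y_n\Big):\ y\in z+L\Big\}.$$
We claim that $K_k\cap E_k=\emptyset$. For $k=0$ this is the hypothesis. Suppose that it holds for $k-1$. Since $z+L$ is invariant under translation by $\pm u_k$, the set $E_{k-1}$ is invariant under translation by $\pm\ell_ke_k$. A line parallel to $e_k$ through a point of $E_{k-1}$ therefore meets $K_{k-1}$ in an open interval of length at most $\ell_k$, or not at all. On such a line, $K_k$ is contained in $\{|x_k|<\ell_k/2\}$. Each point of $E_k$ lies on such a line and has $x_k=\ell_k/2$, which proves the claim.

In particular $(\ell_1/2,\ldots,\ell_n/2)\notin K_n$. By separation, there is $b\neq0$ with $\sum b_ix_i<\sum b_i\ell_i/2$ for all $x\in K_n$. As $K_n$ is unconditional, it follows that
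$$\sum_i|b_i||x_i|<\sum_i|b_i|\frac{\ell_i}2\le h\sum_i|b_i|\qquad(x\in K_n).$$
So $K_n$ lies in the interior of $hV_a$, where $a_i=|b_i|/\|b\|_1$, and $\gamma_n(K)\le\gamma_n(K_n)\le\gamma_n(hV_a)$. If equality holds, then $K=K_1=\cdots=K_n$ is the whole interior of $hV_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Let $h=P_n^{-1}(p)$, and let $K\in\mathcal K^n$ have measure $p$. Suppose that $h'<h$ and $\lambda_n(L)=2h'$. The interior of $K$ has measure $p>P_n(h')$, so by Lemma \ref{lem:steiner} it meets every coset of $L$. This means that $L+K=\R^n$, and so $\mu(L,K)/\lambda_n(L)\le1/(2h')$. The ratio is invariant under dilations of $L$, so the same bound holds for all lattices. Letting $h'\to h$ gives $g_\alpha^{ns}(n,p)\le1/(2h)$.

Conversely, choose $a\in\Delta_n$ with $\gamma_n(hV_a)=p$. Every point $x$ of the coset $(\frac12,\ldots,\frac12)+\Z^n$ satisfies $\sum a_i|x_i|\ge\frac12$. Hence $\mu(\Z^n,hV_a)\ge1/(2h)$. Since $\lambda_n(\Z^n)=1$ and $hV_a\in\mathcal C^n$, we get $g_\alpha(n,p)\ge1/(2h)$. The inequality $g_\alpha\le g_\alpha^{ns}$ is trivial.
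\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{section:main}

We now have to compute $P_n(h)$ for $h\le m$. The essential case is $h=m$.

\begin{prop}\label{prop:half}
Let $a_1,\ldots,a_n\ge0$ be not all zero. Then
$$\PP\Big(\sum_{i=1}^na_iX_i\le\E\sum_{i=1}^na_iX_i\Big)\le\PP(X_1\le\E X_1)=p_*,$$
with equality if and only if exactly one $a_i$ is non-zero.
\end{prop}

The proof is given in \S\ref{section:half}. To reach smaller $h$ we use the $S$-inequality.

\begin{thm}[\cite{LO}]\label{thm:S}
If $V\in\mathcal C^n$ and $\gamma_n(V)=\Psi(c)$, then $\gamma_n(tV)\ge\Psi(tc)$ for all $t\ge1$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:half}]
Let $0<h\le m$, and suppose that $a\in\Delta_n$ is not a vertex. Write $\gamma_n(hV_a)=\Psi(c)$. Theorem \ref{thm:S} with $t=m/h$ and Proposition \ref{prop:half} give
$$\Psi(cm/h)\le\gamma_n(mV_a)<\Psi(m),$$
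so $c<h$. At a vertex, $\gamma_n(hV_a)=\Psi(h)$. We have shown that
\begin{equation}\label{eq:Pn}
P_n(h)=\Psi(h)\quad\text{for }0<h\le m,\text{ the maximum being attained only at vertices.}
\end{equation}

If $p\le p_*$, then $P_n^{-1}(p)=\Psi^{-1}(p)$, and Theorem \ref{thm:fixed} gives $g_\alpha^{ns}(n,p)=g_\alpha(n,p)=f_*(p)$. If $p>p_*$, then $P_n^{-1}(p)>m$, and the same theorem gives
$$g_\alpha^{ns}(n,p)=g_\alpha(n,p)<\frac1{2m}=\sqrt{\frac\pi8}.$$
For the lower bound in \eqref{eq:rate}, let $h=m+\sqrt{(1-m^2)/(n(1-p))}$. The variable $X_1$ has variance $1-m^2$, so Chebyshev's inequality yields $P_n(h)\ge\PP(\frac1n\sum X_i\le h)\ge p$. Thus $P_n^{-1}(p)\le h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cosets}]
Suppose that the interior of $K$ misses a coset. By Lemma \ref{lem:steiner} and \eqref{eq:Pn},
$$\Psi(h)\le\gamma_n(K)\le\gamma_n(hV_a)\le\Psi(h)$$
for some $a\in\Delta_n$. The equality cases show that $a$ is a vertex and that $K=\{x:|\langle x,e\rangle|\le h\}$ for a unit vector $e$. Some $u\in L$ satisfies $0<|\langle u,e\rangle|\le2h$. The closed slab $K$ then meets $z+\Z u$ for every $z$.
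\end{proof}

\section{Proof of Proposition \ref{prop:half}}\label{section:half}

We shall show that $F_m$ has no maximum at a point with two positive coordinates. To do so, we vary these two coordinates in polar form.

For $0<\theta<\frac\pi2$, let $q_\theta$ be the density of $X_1\cos\theta+X_2\sin\theta$. Consider the orthogonal coordinates $s=x_1\cos\theta+x_2\sin\theta$ and $y=-x_1\sin\theta+x_2\cos\theta$. The positive quadrant is $\{s>0,\ -s\tan\theta<y<s\cot\theta\}$, so
\begin{equation}\label{eq:q}
q_\theta(s)=4\phi(s)\int_{-s\tan\theta}^{s\cot\theta}\phi(y)\,dy\qquad(s>0).
\end{equation}
We also need the function
\begin{equation}\label{eq:qtilde}
\tilde q_\theta(s)=\int_0^1\frac{2s^2}{b_\tau^3}\,\phi\Big(\frac s{b_\tau}\Big)\,d\tau\qquad(s>0),
\end{equation}
where $b_\tau=(1-\tau)\sin\theta+\tau\cos\theta$. Both functions are extended by $0$ to $s\le0$.

Write $\sigma_\theta=\cos\theta+\sin\theta$. For $b>0$, the function $2s^2b^{-3}\phi(s/b)$ is a probability density on $(0,\infty)$ with mean $2mb$. Hence
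\begin{equation}\label{eq:means}
q_\theta\text{ and }\tilde q_\theta\text{ are probability densities with the same mean }m\sigma_\theta.
\end{equation}
Since $\partial_b\,\phi(s/b)=s^2b^{-3}\phi(s/b)$, we also have, for $s>0$,
\begin{equation}\label{eq:difference}
(\cos\theta-\sin\theta)\,\tilde q_\theta(s)=2\phi\Big(\frac s{\cos\theta}\Big)-2\phi\Big(\frac s{\sin\theta}\Big).
\end{equation}

\begin{lem}\label{lem:derivatives}
Fix $h>0$ and $a_3,\ldots,a_n\ge0$. Let $R=\sum_{i\ge3}a_i(X_i-h)$, and let
$$J(\rho,\theta)=F_h(\rho\cos\theta,\rho\sin\theta,a_3,\ldots,a_n).$$
Then $J$ is of class $C^1$ on $(0,\infty)\times(0,\frac\pi2)$, and
\begin{align}
\partial_\rho J(1,\theta)&=\E\big[R\,q_\theta(h\sigma_\theta-R)\big],\label{eq:drho}\\
\partial_\theta J(1,\theta)&=(\cos\theta-\sin\theta)\,\E\big[(hq_\theta-m\tilde q_\theta)(h\sigma_\theta-R)\big].\label{eq:dtheta}
\end{align}
\end{lem}

\begin{proof}
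Let $G_\theta(t)=\int_{-\infty}^tq_\theta$, so that $J(\rho,\theta)=\E\,G_\theta(h\sigma_\theta-R/\rho)$. As $m=2\phi(0)$,
\begin{equation}\label{eq:product}
2\phi(s)\phi(s\tan\theta)=m\,\phi\Big(\frac s{\cos\theta}\Big),\qquad 2\phi(s)\phi(s\cot\theta)=m\,\phi\Big(\frac s{\sin\theta}\Big).
\end{equation}
Differentiating \eqref{eq:q}, we find for $s>0$ that
$$\partial_\theta q_\theta(s)=2m\left[\frac s{\cos^2\theta}\,\phi\Big(\frac s{\cos\theta}\Big)-\frac s{\sin^2\theta}\,\phi\Big(\frac s{\sin\theta}\Big)\right].$$
Integrating in $s$ and using \eqref{eq:difference} gives
$$\partial_\theta G_\theta(t)=-m(\cos\theta-\sin\theta)\,\tilde q_\theta(t)\qquad(t\in\R).$$
The functions $q_\theta(t)$ and $\tilde q_\theta(t)$ are jointly continuous on $(0,\frac\pi2)\times\R$, and they are bounded in $t$, locally uniformly in $\theta$. Since $R$ is integrable, we may differentiate under the expectation. The chain rule gives both formulas.
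\end{proof}

At $h=m$, formula \eqref{eq:dtheta} calls for a comparison of $\tilde q_\theta$ with $q_\theta$. The next two lemmas provide it.

\begin{lem}\label{lem:ratio}
For $0<\theta\le\frac\pi4$, the ratio $\Lambda_\theta=\tilde q_\theta/q_\theta$ is positive, bounded and strictly log-concave on $(0,\infty)$.
\end{lem}

\begin{lem}\label{lem:correlation}
Let $\nu$ be a probability measure on $(0,\infty)$ with a positive density, finite exponential moments of all orders, and mean $s_0$. Let $u,w$ be bounded non-negative log-concave functions on $(0,\infty)$ such that
$$\int(s-s_0)u\,d\nu=\int(s-s_0)w\,d\nu=0.$$
Assume that $u$ is positive and strictly log-concave, and that $w$ is positive near $s_0$ and vanishes for large $s$. Then
$$\int uw\,d\nu>\int u\,d\nu\int w\,d\nu.$$
\end{lem}

Lemma \ref{lem:correlation} is a relative of the Gaussian correlation inequalities for sets with matching barycentres due to Szarek and Werner \cite{SW} and to Nakamura and Tsuji \cite{NT}. It is only one-dimensional, but the measure need not be Gaussian.

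\begin{proof}[Proof that Lemmas \ref{lem:ratio} and \ref{lem:correlation} imply Proposition \ref{prop:half}]
The function $F_m$ attains its maximum over $[0,\infty)^n\setminus\{0\}$, and it equals $p_*$ on the coordinate axes. It suffices to show that a maximizer $a$ cannot have two positive coordinates.

Suppose that it does. After permuting the coordinates and rescaling, $(a_1,a_2)=(\cos\theta_0,\sin\theta_0)$ with $0<\theta_0\le\frac\pi4$. We use Lemma \ref{lem:derivatives} with $h=m$. Write $s_0=m\sigma_{\theta_0}$, $q=q_{\theta_0}$, $\tilde q=\tilde q_{\theta_0}$, $\Lambda=\Lambda_{\theta_0}$, and $d\nu=q(s)\,ds$. By \eqref{eq:means}, the measure $\nu$ has mean $s_0$, and
\begin{equation}\label{eq:centred}
\int\Lambda\,d\nu=1,\qquad\int(s-s_0)\Lambda\,d\nu=0.
\end{equation}
We claim that
\begin{equation}\label{eq:key}
\E\,\tilde q(s_0-R)>\E\,q(s_0-R).
\end{equation}

First suppose that $a_i=0$ for all $i\ge3$, so that $R=0$. We apply Jensen's inequality to the concave function $\log\Lambda$ and the probability measure $\Lambda\,d\nu$, whose mean is $s_0$. Since $t\log t>t-1$ for $t\ne1$, and $\Lambda$ is not constant,
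$$\log\Lambda(s_0)\ge\int\Lambda\log\Lambda\,d\nu>\int(\Lambda-1)\,d\nu=0.$$
This is \eqref{eq:key}.

Otherwise, let $w$ be the density of $s_0-R$. As a convolution of bounded log-concave densities, it is bounded and log-concave. It is positive to the left of $s_0+m\sum_{i\ge3}a_i$ and zero to the right of this point. Because $a$ is a maximizer, \eqref{eq:drho} gives
$$0=\partial_\rho J(1,\theta_0)=\int(s_0-s)w\,d\nu.$$
By \eqref{eq:centred} and Lemma \ref{lem:ratio}, we may apply Lemma \ref{lem:correlation} with $u=\Lambda$. It yields $\int\Lambda w\,d\nu>\int w\,d\nu$, which is again \eqref{eq:key}.

By \eqref{eq:key} and continuity, the expectation in \eqref{eq:dtheta} is negative for $\theta\in(\theta_0-\delta,\theta_0)$, for some $\delta\in(0,\theta_0)$. On this interval $\cos\theta>\sin\theta$, even when $\theta_0=\frac\pi4$. So $\partial_\theta J(1,\theta)<0$ there, and $J(1,\theta_0-\delta)>J(1,\theta_0)$. This contradicts the maximality of $a$.
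\end{proof}

\subsection{Proof of Lemma \ref{lem:ratio}}

Put $\kappa=\tan^2\theta\in(0,1]$, and use the variable $x=s\cot\theta$, so that $s\tan\theta=\kappa x$. Let
$$N(x)=\int_{-\kappa x}^x\phi(y)\,dy.$$
For $\theta<\frac\pi4$, formulas \eqref{eq:q}, \eqref{eq:difference} and \eqref{eq:product} give
\begin{equation}\label{eq:Lambda}
m(\cos\theta-\sin\theta)\,\Lambda_\theta(s)=\frac{\phi(\kappa x)-\phi(x)}{N(x)}.
\end{equation}
For $\theta=\frac\pi4$, formulas \eqref{eq:q} and \eqref{eq:qtilde} give $\Lambda_\theta(s)=\sqrt2\,x^2e^{-x^2/2}/N(x)$. With $z=(1-\kappa^2)x^2/2$, we see that $\Lambda_\theta$ is a positive constant times $M/N$, where
$$M(x)=\begin{cases}e^{-\kappa^2x^2/2}(1-e^{-z})&\kappa<1,\\ x^2e^{-x^2/2}&\kappa=1.\end{cases}$$
The function $M/N$ is positive and continuous, and tends to $0$ at both ends of $(0,\infty)$. So it is bounded. It remains to prove that $(\log(M/N))''<0$.

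Introduce the positive quantities
$$A=\frac{x\phi(x)}{N},\qquad B=\frac{\kappa x\phi(\kappa x)}{N},\qquad D=\frac z{e^z-1},$$
with $D=1$ when $z=0$. Using $xz'=x^2z''=2z$ and $De^z=D+z$, we compute
\begin{align*}
-x^2(\log M)''&=\kappa^2x^2+4D(D+z)-2D,\\
x^2(\log N)''&=-x^2A-\kappa^2x^2B-(A+B)^2.
\end{align*}
Both formulas also hold for $\kappa=1$. Since $x^2=\kappa^2x^2+2z$, their sum is
\begin{equation}\label{eq:second}
-x^2\Big(\log\frac MN\Big)''=\kappa^2x^2(1-A-B)+\big[4D(D+z)-2D-2zA\big]-(A+B)^2.
\end{equation}
We estimate the right-hand side in three steps.

\emph{Step 1.} Let $Y$ be a standard Gaussian variable conditioned to lie in $[-\kappa x,x]$. Then $\kappa x\,\E Y=B-\kappa A$, and integration by parts gives $\E Y^2=1-A-B$. As $Y$ has positive variance,
$$\kappa^2x^2(1-A-B)>(B-\kappa A)^2.$$

\emph{Step 2.} We have $A\le D$, because
$$\frac1A\ge\frac1{x\phi(x)}\int_0^x\phi=\int_0^1e^{x^2(1-t^2)/2}\,dt\ge\int_0^1e^{z(1-t)}\,dt=\frac1D.$$
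Moreover $2D+z=z\coth(z/2)\ge2$, with the value $2$ at $z=0$. Hence the square bracket in \eqref{eq:second} is at least
$$4D(D+z)-2D-2zD=2D(2D+z-1)\ge2D\ge2A.$$

\emph{Step 3.} Splitting the integral $N$ at $\kappa x$, we get $N\ge2\kappa x\phi(\kappa x)+(1-\kappa)x\phi(x)$. In other words,
$$2B+(1-\kappa)A\le1.$$

By Steps 1 and 2, the right-hand side of \eqref{eq:second} is strictly greater than
$$(B-\kappa A)^2+2A-(A+B)^2=A\Big[2-(1+\kappa)\big(2B+(1-\kappa)A\big)\Big].$$
By Step 3, this is at least $(1-\kappa)A\ge0$. \qed

\subsection{Proof of Lemma \ref{lem:correlation}}

We introduce the factor $u$ gradually, and use exponential tilts to keep the mean at $s_0$. For $v\in\{1,w\}$, $t\in[0,1]$ and $c\in\R$, let
$$Z_v(t,c)=\int v(s)\,u(s)^t\,e^{c(s-s_0)}\,d\nu(s).$$
The measure $vu^t\,d\nu$ charges both sides of $s_0$. So $Z_v(t,\cdot)$ has positive second derivative and tends to $+\infty$ as $c\to\pm\infty$. Its minimum is attained at the unique zero $c_v(t)$ of $\partial_cZ_v(t,\cdot)$.

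By dominated convergence, $Z_v$ and $\partial_cZ_v$ are continuous on $[0,1]\times\R$. They are of class $C^1$ for $0<t<1$, since $u^t\log u$ is bounded, locally uniformly in $t>0$. Thus $c_v$ is continuous on $[0,1]$ and, by the implicit function theorem, differentiable on $(0,1)$. Set
$$\Theta_v(t)=\log Z_v(t,c_v(t)),\qquad d\nu_{v,t}=\frac{v\,u^t\,e^{c_v(t)(s-s_0)}}{Z_v(t,c_v(t))}\,d\nu.$$
The equation $\partial_cZ_v(t,c_v(t))=0$ shows that the probability measure $\nu_{v,t}$ has mean $s_0$, and that
$$\Theta_v'(t)=\int\log u\,d\nu_{v,t}\qquad(0<t<1).$$

We next show that $\Theta_w'(t)>\Theta_1'(t)$, by the classical method of counting sign changes \cite{KN}. Fix $t\in(0,1)$ and let $r=d\nu_{w,t}/d\nu_{1,t}$. This is $w$ times a log-affine function, so it is log-concave and vanishes for large $s$. The two measures have the same mass and the same mean, so
\begin{equation}\label{eq:affine}
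\int\ell\cdot(r-1)\,d\nu_{1,t}=0\quad\text{for every affine function }\ell.
\end{equation}
It follows that $I=\{r>1\}$ is a bounded interval of positive length. Let $s_1<s_2$ be its endpoints. If $s_1=0$, then $(s_2-s)(r-1)$ is non-negative, and positive inside $I$, contrary to \eqref{eq:affine}. So $s_1>0$.

Let $\ell$ be the affine function which agrees with $\log u$ at $s_1$ and $s_2$. By strict concavity, $\log u-\ell$ is positive on $(s_1,s_2)$ and negative outside $[s_1,s_2]$. Together with \eqref{eq:affine}, this gives
$$\Theta_w'(t)-\Theta_1'(t)=\int(\log u-\ell)(r-1)\,d\nu_{1,t}>0.$$

Integrating in $t$, we obtain $\Theta_w(1)-\Theta_w(0)>\Theta_1(1)-\Theta_1(0)$. The hypotheses on the means say that $c_1(0)=c_1(1)=c_w(0)=0$. Hence
$$\Theta_1(0)=0,\qquad\Theta_1(1)=\log\int u\,d\nu,\qquad\Theta_w(0)=\log\int w\,d\nu.$$
Finally, $\Theta_w(1)\le\log Z_w(1,0)=\log\int uw\,d\nu$. This proves the lemma, and completes the proof of Proposition \ref{prop:half}. \qed

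\section{Remarks and open questions}\label{section:remarks}

\subsection{The regime $p>p_*$}

The threshold $p_*$ is already visible in the plane. For $h>m$, the function
$$\varepsilon\mapsto F_h(1,\varepsilon,0,\ldots,0)=\E\,\Psi\big(\max\{h+\varepsilon(h-X_2),0\}\big)$$
has right derivative $2\phi(h)(h-m)>0$ at $\varepsilon=0$. So $P_n(h)>\Psi(h)$ whenever $n\ge2$ and $h>m$. By Theorem \ref{thm:fixed} and \eqref{eq:Pn}, for each $n\ge2$ the value $g_\alpha(n,p)$ equals that of the slab, $(2\Psi^{-1}(p))^{-1}$, if and only if $p\le p_*$.

\subsection{The regime $p\to1$ in a fixed dimension}

For sets of very large measure, equal weights are optimal.

\begin{prop}\label{prop:regular}
If $t\ge2n$ and $p=\gamma_n(tB_1^n)$, then $g_\alpha^{ns}(n,p)=g_\alpha(n,p)=\frac n{2t}$.
\end{prop}

\begin{proof}
We first check that $H:=m\Lambda_\theta(s)<2$ for $0<\theta<\frac\pi4$ and $s>0$. By \eqref{eq:Lambda}, $H(\cos\theta-\sin\theta)$ is the mean of a Gaussian variable conditioned to lie in $[-\kappa x,x]$. This mean increases when the endpoints move to the right, so
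\begin{equation}\label{eq:H1}
H(\cos\theta-\sin\theta)\le m.
\end{equation}
The expansion $\Psi(y)=2\phi(y)(y+y^3/3+y^5/15+\cdots)$ shows that $y^2\phi(y)\le\frac{\sqrt3}4\Psi(y)$ for $y>0$. Let $r=\tan\theta$. For $r\le\tau\le1$, since $\Psi$ is concave and increasing on $[0,\infty)$,
$$\Psi(\tau s)+\Psi(s/\tau)\le\frac\tau r\big(\Psi(rs)+\Psi(s/r)\big)=\frac{2\tau}rN(x).$$
Consequently
$$\phi(rs)-\phi(s/r)=\int_r^1\Big[(\tau s)^2\phi(\tau s)+(s/\tau)^2\phi(s/\tau)\Big]\frac{d\tau}\tau\le\frac{\sqrt3}2\cdot\frac{1-r}r\,N(x).$$
By \eqref{eq:Lambda}, this says that $H\sin\theta\le\frac{\sqrt3}2$. Combining it with \eqref{eq:H1} gives $H^2\le(m+\frac{\sqrt3}2)^2+\frac34<4$.

Now let $h=t/n\ge2$. Then $hq_\theta-m\tilde q_\theta>0$ on $(0,\infty)$, and $h\sigma_\theta-R>0$ with positive probability. By \eqref{eq:dtheta} and continuity, $J(1,\cdot)$ is strictly increasing on $[0,\frac\pi4]$. A maximizer of $F_h$ therefore cannot have two different coordinates. Thus $P_n(h)=\gamma_n(tB_1^n)=p$, and Theorem \ref{thm:fixed} applies.
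\end{proof}

\subsection{Implications for $\beta$}

Let $g_\beta(n,p)$ be the supremum of $\beta(B_2^n,V)$ over those $V\in\mathcal C^n$ with $\gamma_n(V)=p$. All signed sums of $e_1,\ldots,e_n$ lie on the boundary of $V_a$, so $\beta(B_2^n,hV_a)\ge1/h$. Theorem \ref{thm:fixed} then gives $g_\beta(n,p)\ge2g_\alpha(n,p)$, and Theorem \ref{thm:main} gives
$$\sup_n g_\beta(n,p)\ge2f_*(p)\ge\sqrt{\pi/2}\qquad(0<p<1).$$
The corresponding lower bound in \cite[\S5.3]{Sz}, as $p\to1$, is $1$.

\subsection{Open questions}

\begin{enumerate}
\item For fixed $n\ge2$ and $m<h<2$, we have not identified the weights at which $P_n(h)$ is attained. The constant $2$ in Proposition \ref{prop:regular} was not optimized. From which value of $h$ on are equal weights optimal, and what are the maximizers before that?
\item What is $\sup_n g_\beta(n,p)$? The proof of Lemma \ref{lem:steiner} uses the periodicity of a coset, and does not apply to a finite set of signed sums.
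\end{enumerate}

\end{document}
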